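# A short proof of Knutson's positive formula for Duistermaat–Heckman measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knutson expressed the Duistermaat–Heckman measure of a projective torus scheme with finitely many fixed points as a positive integer combination of projected simplices, indexed by "closure chains" of fixed points. We give a short elementary proof in full generality. Closure chains obey a union rule and a cone rule, and bases of coordinate rings obey the same two rules. One Noetherian induction therefore gives a weight basis of the coordinate ring organized by closure chains. Knutson's formula is the Riemann sum that counts this basis.

## 1. Statements and background

Work over an algebraically closed field $k$ of any characteristic. Let a torus $T$, with character lattice $\Lambda$, act linearly on a finite-dimensional vector space $V$. Let $X\subseteq\mathbb PV$ be a $T$-invariant closed subscheme of dimension $n\ge0$, possibly singular, reducible or nonreduced. Assume that the set $X^T$ of fixed points is finite, and fix $S:\mathbb G_m\to T$ with $X^S=X^T$. For $f\in X^T$, let $\Phi(f)\in\Lambda$ be the weight of $\mathcal O(1)|_f$, and put
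$$X_f=\{x\in X:\ \lim_{z\to0}S(z)x=f\}.$$

**Closure chains.** For a closed subset $Z\subseteq X$ and a sequence $\gamma=(f_0,\dots,f_r)$ in $X^T$, define
$$Z\langle f\rangle=\overline{Z\cap X_f},\qquad Z\langle\gamma\rangle=Z\langle f_0\rangle\langle f_1\rangle\cdots\langle f_r\rangle .$$
Call $\gamma$ a *closure chain* of $Z$ if its entries are distinct and $Z\langle\gamma\rangle\neq\emptyset$. The empty sequence $()$ counts as a closure chain of every $Z$, including $Z=\emptyset$. Write $\Delta(Z)$ for the set of closure chains of $Z$. The *length* $|\gamma|$ is the number of entries.

**Measures.** The Duistermaat–Heckman measure $DH(X,T)$ on $\Lambda\otimes\mathbb R$ is the weak limit, as $m\to\infty$, of
$$\mu_m=m^{-n}\sum_{\lambda\in\Lambda}\dim\Gamma(X,\mathcal O(m))_\lambda\ \delta_{\lambda/m}.$$
(The opening display of [K] prints the exponent as $n-\dim T$. The exponent $n$ is the one that gives the total mass $\deg X/n!$ used there.) Existence of the limit will come out of the proof.

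Let $\sigma_n$ be Lebesgue measure on the simplex $\Sigma_n=\{t\in\mathbb R^n_{\ge0}:\sum t_i\le1\}$, with $\sigma_0$ a unit point mass. For $\gamma=(f_0,\dots,f_n)$, let $C_\gamma$ be the affine map sending the vertices $0,e_1,\dots,e_n$ to $\Phi(f_0),\dots,\Phi(f_n)$.

**Theorem A** (Knutson [K, Theorem 1]).

(a) *The greatest length of a closure chain of $X$ is $n+1$. If $X$ is equidimensional, every maximal closure chain has this length.*

(b) *There are positive integers $v_\gamma$ such that*
$$DH(X,T)=\sum_{\gamma\in\Delta(X),\ |\gamma|=n+1}v_\gamma\,(C_\gamma)_*\sigma_n .$$
*In particular, only those $\gamma$ with $p\in\operatorname{conv}\Phi(\gamma)$ contribute near a point $p$.*

We deduce (b) from an exact statement. Grade $A=\operatorname{Sym}V^*$ by degree and $T$-weight; "homogeneous" always refers to this $\mathbb Z\times\Lambda$-grading. Let $I_X$ be the ideal of $X$, and let $\mathcal V(I)\subseteq\mathbb PV$ be the zero set of a homogeneous ideal $I$.

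Since $V^*$ has a basis of weight vectors, we can choose for each $f\in X^T$ a weight vector $b_f\in V^*$ that does not vanish at $f$. Its weight is $\Phi(f)$. It is allowed to be nonzero at other fixed points.

**Theorem B.** *Let $I\supseteq I_X$ be a proper homogeneous ideal. There is a finite list of pairs $(u_j,\gamma_j)$, with $u_j\in A$ homogeneous and $\gamma_j\in\Delta(\mathcal V(I))$, such that:*

(i) *the products $u_j\prod_{f\in\gamma_j}b_f^{a_f}$, indexed by $j$ and by exponents $a_f\ge0$, form a $k$-basis of $A/I$;*

(ii) *every closure chain of $\mathcal V(I)$ is a subsequence of some $\gamma_j$.*

The coefficient $v_\gamma$ will be the number of times $\gamma$ appears in the list for $I_X$.

### Previous work

Duistermaat and Heckman [DH] introduced the measure for symplectic manifolds, where localization writes it as an alternating sum of projected cones. The algebraic definition is due to Brion and Procesi [BP]. Knutson found a positive formula under a transversality hypothesis [K99], and then Theorem A.

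Baumann, Kamnitzer and Knutson [BKK, §9] treat a version indexed by chains of subvarieties, with the fixed points in distinct weight spaces. Chirivì, Fang and Littelmann [CFL] obtain related degree formulas and, under further hypotheses, standard monomial bases, for stratifications whose strata are smooth in codimension one. A $K$-theoretic version of Theorem A is announced in [K], but I am not aware that it has appeared. The only earlier proof of the full Theorem A known to me is the one in [K].

### What is new

The new contributions are Theorem B and the resulting proof of Theorem A. The idea of alternately passing to components and cutting by an invariant hyperplane is Knutson's, who credits the corresponding recursion to Joseph. He applies it to equivariant Chow classes, and must then translate classes into measures, and flags of subvarieties into closure chains. We apply it directly to closure chains and to bases, so neither translation is needed.

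| Step | In [K] | Here |
|---|---|---|
| The open stratum is a hyperplane complement | Lemmas 2.1–2.4 and Corollary 2.1, using equivariant line bundles on $\mathbb P^1$ and Konarski's dimension inequality | Lemma 1: a morphism from an irreducible variety to a finite set is constant |
| Lengths of chains and positivity of $v_\gamma$ | Supporting fixed points and witnesses: Lemmas 3.1–3.8 and Proposition 3.1 | The two identities of Lemma 2 |
| The measure | Equivariant Chow classes, Gröbner degeneration and Fourier transform: Propositions 2.1–2.2 and Theorem 4 | One exact sequence and a Riemann sum |

Bases of the shape (i) are known as Rees or Stanley decompositions [R, BG, SW], and the exact sequence we use is the standard one for computing Hilbert series. The content of Theorem B is that the pieces can be indexed by closure chains, with every maximal chain occurring. The description of limits by lowest weight components in Lemma 1 is classical; compare [BB].

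We use no result of [K]. Beyond basic commutative algebra, we need two textbook facts.

* If $Y$ is an irreducible projective variety of dimension $d>0$, a hyperplane not containing $Y$ meets it in a nonempty set of pure dimension $d-1$ [H, Theorem I.7.2].
* The natural map $(A/I_X)_m\to\Gamma(X,\mathcal O(m))$ is an isomorphism for large $m$ [H, Exercise II.5.9].

The proof of Theorem A occupies §§2–4. Section 5 is a supplement showing that our coefficients are the ones Knutson defines.

## 2. Two rules for closure chains

**Lemma 1.** *Let $Y\subseteq X$ be an irreducible, closed, $T$-invariant subset. There is a fixed point $f\in Y$ such that*
$$Y\cap X_f=Y\cap\{b_f\ne0\}.$$

*Proof.* Write $V=\bigoplus V_i$, where $S(z)$ acts on $V_i$ by $z^i$. For $v=\sum v_i\neq0$ we have $\lim_{z\to0}S(z)[v]=[v_i]$, where $i$ is least with $v_i\neq0$.

Let $c$ be least such that the open set $U=\{[v]\in Y:v_c\ne0\}$ is nonempty. On $U$ the limit map is the morphism $[v]\mapsto[v_c]$. Its domain is irreducible and its values lie in the finite set $Y^S$, so it is constant. Call its value $f$. Points of $Y\setminus U$ have their limits in the spaces $\mathbb PV_i$ with $i>c$, so $U=Y\cap X_f$.

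The weight vector $b_f$ is nonzero on the line $f\subseteq V_c$, so it vanishes on every other $V_i$. Thus $b_f(v)=b_f(v_c)$. For $[v]\in Y$, this is nonzero exactly when $[v]\in U$. ∎

The set $Y\cap X_f$ is open and dense in $Y$, so $f$ is unique. Call $f$ the *sink* of $Y$, and put
$$\partial Y=Y\setminus X_f=Y\cap\{b_f=0\}.$$
Write $f\gamma$ for the sequence $\gamma$ with $f$ placed in front.

**Lemma 2.** *For closed subsets $Z,Z'\subseteq X$, and for $Y$ as above with sink $f$,*
$$\Delta(Z\cup Z')=\Delta(Z)\cup\Delta(Z'),\tag{U}$$
$$\Delta(Y)=\{\gamma,\ f\gamma\ :\ \gamma\in\Delta(\partial Y)\}.\tag{C}$$

*Proof.* Each operation $Z\mapsto Z\langle g\rangle$ commutes with finite unions. This gives (U).

For $g\ne f$ we have $Y\langle g\rangle=(\partial Y)\langle g\rangle$. Also, no chain of $\partial Y$ contains $f$, because $\partial Y$ misses $X_f$. So the chains of $Y$ not beginning with $f$ are exactly the chains of $\partial Y$. Since $Y\langle f\rangle=Y$, the remaining chains of $Y$ are exactly these with $f$ placed in front. ∎

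**Proof of Theorem A(a).** Irreducible components of an invariant closed set are invariant, because $T$ is connected. By (U), it suffices to prove the following for invariant irreducible closed $Y\subseteq X$ of dimension $d$: *every chain of $Y$ is a subsequence of a chain of $Y$ of length $d+1$.*

Induct on $d$, and let $f$ be the sink of $Y$. If $d=0$, then $\Delta(Y)=\{(),(f)\}$. If $d>0$, the hyperplane section $\partial Y$ is nonempty of pure dimension $d-1$. By (U) and induction, each $\gamma\in\Delta(\partial Y)$ is a subsequence of some $\gamma'\in\Delta(\partial Y)$ of length $d$. Both $\gamma$ and $f\gamma$ are then subsequences of $f\gamma'$, and (C) finishes the induction. ∎

*Remark.* The same induction shows that $\Delta(X)$ is closed under taking subsequences, and that the $S$-weights of the lines $f_0,f_1,\dots$ increase strictly along a chain. So a chain is determined by its set of entries, and $\Delta(X)$ is the simplicial complex $\Delta(X,S)$ of [K].

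## 3. The same two rules for bases

**Proof of Theorem B.** By Noetherian induction, assume the theorem for all proper homogeneous ideals strictly containing $I$. For homogeneous $u$ there is an exact sequence
$$0\longrightarrow A/(I:u)\xrightarrow{\ \cdot u\ }A/I\longrightarrow A/(I+(u))\longrightarrow0,\tag{1}$$
where $I:u=\{a\in A:au\in I\}$.

*Case 1: $I$ is not prime.* Primality of a homogeneous ideal can be tested on homogeneous elements, since $\mathbb Z\times\Lambda$ can be totally ordered. So there are homogeneous $u,u'\notin I$ with $uu'\in I$, necessarily of positive degree. Both $I+(u)$ and $I:u$ are proper and strictly contain $I$.

Take the list for $I+(u)$, and append the list for $I:u$ with each $u_j$ replaced by $uu_j$. Then (i) follows from (1). The inclusions
$$(I+(u))\,(I:u)\subseteq I\subseteq(I+(u))\cap(I:u)$$
give $\mathcal V(I)=\mathcal V(I+(u))\cup\mathcal V(I:u)$. By (U), all the listed chains lie in $\Delta(\mathcal V(I))$, and (ii) holds.

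*Case 2: $I$ is prime and $Y=\mathcal V(I)$ is nonempty.* Let $f$ be the sink of $Y$. Then $b_f\notin I$, so $I:b_f=I$. The proper ideal $I+(b_f)$ strictly contains $I$ and has zero set $\partial Y$.

Take the list for $I+(b_f)$, and replace each $\gamma_j$ by $f\gamma_j$. Let $B$ be the basis of $A/(I+(b_f))$ given by the old list. Sequence (1) with $u=b_f$ shows, by induction on degree, that the elements $b_f^a w$ with $a\ge0$ and $w\in B$ form a basis of $A/I$. This is (i). By (C), all the listed chains lie in $\Delta(Y)$, and (ii) holds.

*Case 3: $I$ is prime and $\mathcal V(I)$ is empty.* By the Nullstellensatz, $A/I=k$. Take the single pair $(1,())$. ∎

## 4. Counting the basis

**Proof of Theorem A(b).** Take the list constructed for $I_X$. For $\gamma\in\Delta(X)$ of length $n+1$, put
$$v_\gamma=\#\{j:\gamma_j=\gamma\}.$$
No chain is longer than $\gamma$, by part (a), so (ii) gives $v_\gamma\ge1$.

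For large $m$, the degree-$m$ products in (i) form a weight basis of $\Gamma(X,\mathcal O(m))$. Their weights, divided by $m$, lie in a compact set independent of $m$. Fix a continuous function $\varphi$ on $\Lambda\otimes\mathbb R$, and consider the contribution of one pair $(u,\gamma)$ of the list to $\int\varphi\,d\mu_m$.

If $|\gamma|\le n$, the pair supplies $o(m^n)$ basis elements of degree $m$. Its contribution tends to $0$.

Otherwise $\gamma=(f_0,\dots,f_n)$. Let $u$ have degree $d$ and weight $\lambda$, and put $M=m-d$. The pair supplies the elements
$$u\,b_{f_0}^{a_0}\cdots b_{f_n}^{a_n},\qquad a_0+\dots+a_n=M.$$
These correspond bijectively to the points $t=(a_1,\dots,a_n)/M$ of $\Sigma_n\cap\frac1M\mathbb Z^n$. The element corresponding to $t$ has weight $\lambda+MC_\gamma(t)$. Dividing by $m$ gives $C_\gamma(t)+O(1/m)$, uniformly in $t$. So the contribution is
$$\Big(\frac Mm\Big)^{n}\cdot\frac1{M^n}\sum_{t\in\Sigma_n\cap\frac1M\mathbb Z^n}\varphi\big(C_\gamma(t)+O(1/m)\big).$$
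By uniform continuity on compact sets, this differs by $o(1)$ from a Riemann sum for $\int_{\Sigma_n}\varphi\circ C_\gamma\,d\sigma_n$. Summing over the finite list gives
$$\lim_{m\to\infty}\int\varphi\,d\mu_m=\sum_{\gamma\in\Delta(X),\ |\gamma|=n+1}v_\gamma\int_{\Sigma_n}\varphi\circ C_\gamma\,d\sigma_n .$$
This is the formula. The last assertion holds because $(C_\gamma)_*\sigma_n$ is supported on $\operatorname{conv}\Phi(\gamma)$. ∎

**Example.** Take the union of a line and a conic from [K], with $I_X=(y(xz-y^2))$ and $T=\mathbb G_m$ acting by $[x:y:z]\mapsto[x:sy:s^2z]$. Let $S$ be the identity. The fixed points are $p=[1:0:0]$ and $q=[0:0:1]$, with $b_p=x$ and $b_q=z$. Using $u=y$ whenever Case 1 arises gives
$$A/I_X=k[x,z]\oplus y\,k[x,z]\oplus y^2k[x,z].$$
All three pieces belong to the chain $(p,q)$, so $v_{(p,q)}=3$.

## 5. The coefficients agree with Knutson's

Let $\gamma=(f_0,\dots,f_n)\in\Delta(X)$. A *flag of type $\gamma$* is a sequence of varieties $Y_0\supset\dots\supset Y_n$ such that:

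* $Y_0$ is an $n$-dimensional component of $X$;
* $Y_i$ is a component of $\partial Y_{i-1}$ for $i>0$;
* $Y_i$ has sink $f_i$ for every $i$.

Equivalently, $Y_i$ is an $(n-i)$-dimensional component of $Y_{i-1}\langle f_i\rangle$, with $Y_{-1}=X$. These are the maximum-length witnesses of [K].

Let $m_0$ be the multiplicity of $Y_0$ in $X$. For $i>0$, let $m_i$ be the multiplicity of $Y_i$ in the scheme $Y_{i-1}\cap\{b_{f_{i-1}}=0\}$. Knutson defines his coefficients by the right side of the next formula [K, §3.2], and his Theorem 2 restates that definition as a recurrence.

**Proposition.** *Whatever choices are made in §3,*
$$v_\gamma=\sum_{\text{flags of type }\gamma}m_0m_1\cdots m_n .$$

*Proof.* For a sequence $\eta$, let $N_\eta(I)$ be the number of times $\eta$ occurs in a list constructed for $I$. We show by Noetherian induction that, whenever $\dim A/I\le|\eta|$, this number is independent of the choices of $u$ and satisfies
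$$N_\eta(I)=\sum_P \operatorname{length}\big((A/I)_P\big)\,N_\eta(P).\tag{2}$$
Here $P$ runs over the primes containing $I$ with $\dim A/P=|\eta|$. They are minimal over $I$, hence homogeneous and finite in number.

If $I$ is not prime, the claim follows by induction, because both counts and lengths add along (1). Case 3 is immediate. If $I$ is prime and $\mathcal V(I)$ has sink $f$, Case 2 gives
$$N_{g\eta'}(I)=\begin{cases}N_{\eta'}(I+(b_f))&\text{if }g=f,\\0&\text{otherwise.}\end{cases}\tag{3}$$
Adding $b_f$ lowers the dimension by one, so independence of the choices follows by induction. Equation (2) is then a tautology if $\dim A/I=|\eta|$. If $\dim A/I<|\eta|$, both its sides vanish, since chains of $\mathcal V(I)$ have length at most $\dim A/I$.

Now start from $v_\gamma=N_\gamma(I_X)$ and apply (2) and (3) alternately. Each use of (2) selects the next member $Y_i$ of a flag, with the factor $m_i$. The following use of (3) requires its sink to be $f_i$. Finally, the ideal of the point $Y_n=\{f_n\}$ together with $b_{f_n}$ generates the irrelevant ideal, for which $N_{()}=1$. ∎
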